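# Exact Quantum-Classical Transitions in Fermionic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the fermionic network model of Javarone and Armano, links are particles that move among energy levels as the temperature varies. Simulations suggested that cooling takes a random network through a scale-free phase to a winner-takes-all phase. We solve this model for large sparse networks and slow temperature variation, Pauli blocking included. Under cooling, the intermediate degree distribution is not a power law: it has a log-normal tail and later becomes multifractal. For $n$ nodes and initial temperature $T_0$, the winners emerge one at a time near $T=T_0n^{-6/\pi^2}$, with an explicit Gaussian profile, and the network freezes at a temperature of order $T_0n^{-2}$. A true scale-free phase appears under heating. It occupies exactly the range $T_0<T<eT_0$, with exponent $\gamma=1+1/(1-\ln(T/T_0))$. Near $T=T_0n^{3/\pi^2}$ the links condense again, this time into a clique. These results locate the quantum-classical transition and prove that the thermal cycle is irreversible.

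## 1. Introduction

Real networks range from homogeneous graphs to graphs dominated by a few hubs. Between these extremes lie the scale-free networks, whose degree distribution satisfies $P(k)\sim Ck^{-\gamma}$ [1]. Quantum statistics has often been used to relate these structures. Bianconi and Barabási [2] identified the winner-takes-all (WTA) phase of a growing network with Bose-Einstein condensation. Park and Newman [3] observed that the links of a simple graph behave as fermions. Temperature-dependent ensembles of this kind were studied in [4–6].

Javarone and Armano [7] proposed a dynamical model in which a fixed set of fermionic links is cooled and then heated. Their simulations showed three structures: classical random, scale-free and WTA. They interpreted the passage from the first to the last as a quantum-classical transition. Javarone [8] extended the simulations and noted that an analytical treatment was still needed. To our knowledge, none has been given.

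In this paper we give one. We obtain the limiting degree distribution at every fixed temperature ratio, the position and shape of both condensation transitions, and the law of the freezing temperature. The solution confirms the WTA transition and the irreversibility reported in [7]. It also corrects the description of the intermediate phase, since the power law belongs to heating and not to cooling.

Section 2 describes the motion of a classical particle. Section 3 reviews the closest earlier work. Section 4 defines the model and controls the effect of the exclusion principle. Section 5 states and proves the results, and Section 6 concludes.

## 2. Quantum Statistics and the Classical Limit

A bundle of $g$ energy levels holds at most $g$ fermions. A gas is classical when this constraint has no effect, so that its particles move independently. The classical motion needed here is the *harmonic descent chain* [9]. On $\{0,1,2,\dots\}$, it jumps from $h$ to each $h'<h$ at rate $1/(h-h')$.

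Let $S_t$ be the driftless subordinator (increasing Lévy process) with Lévy density $1/(e^u-1)$. For $s>-1$,

$$
\mathbb E\,e^{-sS_t}=e^{-tH_s},\qquad H_s=\int_0^1\frac{1-v^s}{1-v}\,dv=\psi(1+s)+\gamma_E. \tag{1}
$$

Here $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. The mean of $S_t$ is $\zeta(2)t$ and its variance is $2\zeta(3)t$. The following representation is known [10–12].

**Lemma 1.** *Give $h$ tokens independent $\mathrm{Exp}(1)$ lifetimes, and let $Z_t$ count the lifetimes exceeding $S_t$. Then $Z$ is the harmonic descent chain started at $h$. In particular, given $S_t$, we have $Z_t\sim\mathrm{Bin}(h,e^{-S_t})$.*

*Proof.* The process is Markov by lack of memory. With $v=e^{-u}$, the rate from $h$ to $h'$ is $\binom h{h'}\int_0^1v^{h'}(1-v)^{h-h'-1}dv=1/(h-h')$. ∎

**Lemma 2.** *For $t>0$, the variable $e^{-S_t}$ has a continuous density on $(0,1)$. Its value $F_t(u)$ at $e^{-u}$ satisfies*

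$$
F_t(u)=\frac{e^{-\gamma_Et}}{\Gamma(t)}u^{t-1}(1+O(u))\quad(u\to0),\qquad \ln F_t(u)\sim2\sqrt{tu}\quad(u\to\infty).
$$

*Proof.* Write $1/(e^u-1)=e^{-u}/u+e^{-u}\chi(u)$. Then $0<\chi<1$, $\chi(\infty)=1$ and $\int_0^\infty e^{-u}\chi(u)\,du=\gamma_E$. Thus $S$ is a gamma process plus an independent compound Poisson process, and

$$
F_t=e^{-\gamma_Et}\sum_{l\ge0}\frac{t^l}{l!}\,\phi_t*\chi^{*l},\qquad \phi_t(u)=\frac{u^{t-1}}{\Gamma(t)}. \tag{2}
$$

Since $\chi<1$, the $l$th summand is at most $t^lu^{t+l-1}/(l!\,\Gamma(t+l))$. This gives continuity and the behaviour at $0$. These bounds sum to $(u/t)^{(t-1)/2}I_{t-1}(2\sqrt{tu})$, where $I$ is the modified Bessel function. This gives the upper bound at infinity.

For the lower bound, choose $u_0$ with $\chi\ge1-\varepsilon$ on $[u_0,\infty)$. The $l$th summand is at least

$$
\frac{((1-\varepsilon)t)^l(u-lu_0)^{t+l-1}}{l!\,\Gamma(t+l)}\qquad(u>lu_0).
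$$

For $l=\lfloor\sqrt{(1-\varepsilon)tu}\rfloor$, Stirling's formula shows that this is $e^{(2+o(1))l}$. Let $\varepsilon\to0$. ∎

## 3. Networks as Particle Systems

### 3.1 Equilibrium and Rewiring Models

In [3–6], links follow an equilibrium Fermi-Dirac law, and power laws arise from the chosen distribution of energies or distances. Palla et al. [13] studied transitions in equilibrium ensembles with topological energies. Evans and Plato [14] solved a preferential rewiring process, and Ferretti et al. [15] found condensation in a fitness-based one. None of these analyses covers the model of [7]. Its jump rates do not satisfy detailed balance, and they depend on the energies only through their order.

### 3.2 Harmonic Descent Models

Harmonic descent has been studied in connection with critical beta-splitting trees. Aldous and Pittel [16] proved that its absorption time from $n$ is asymptotically normal, with mean $\tau_c\ln n$ and variance $\sigma^2\ln n$, where

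$$
\tau_c=\frac1{\zeta(2)}=\frac6{\pi^2},\qquad \sigma^2=\frac{2\zeta(3)}{\zeta(2)^3}. \tag{3}
$$

Aldous and Janson [17] obtained large deviations. Chorbadzhiyska et al. [18] proved a mixed Gumbel law for the height of the tree around $2\ln n$; see also Ma [19].

These works are the closest mathematical antecedents of ours, and the same constants will reappear. They involve no capacity constraints. Our contribution is to connect the chain with fermionic networks, to treat order $n$ chains interacting through exclusion, and to derive the resulting network structure.

## 4. Fermionic Networks

Number the nodes $1,\dots,n$ by increasing energy. The pair $\{i,j\}$ with $i<j$ is a level of bundle $i$, so this bundle has $g_i=n-i$ levels. A link is a particle occupying a level. Write $N_i$ for the number of particles in bundle $i$, $M$ for their total number, and $k_i$ for the degree of node $i$.

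In [7], a temperature step moves a particle from bundle $i$ to bundle $j$ with probability $\delta f_j/|i-j|$. Here $\delta=|\Delta T|/T$, and $f_j$ is a blocking factor. These probabilities can sum to about $\delta\ln n$, so large networks require small steps. We take the limit $\delta\to0$. The result is a Markov process in the time

$$
t=|\ln(T/T_0)|,
$$

where $T_0$ is the temperature at which the cooling, or the heating, begins. A particle jumps at rate

$$
\frac{\mathbf 1\{N_j<g_j\}}{i-j}\quad(\text{cooling},\ j<i),\qquad
\frac{1-N_j/g_j}{j-i}\quad(\text{heating},\ i<j<n). \tag{4}
$$

The arrival level is not specified in [7]. We choose it uniformly among the vacant levels of bundle $j$. For the initial states below, symmetry then gives:

**(U)** Given the occupation numbers, the occupied levels of the different bundles are independent uniformly random subsets.

Throughout, $m>0$ is fixed, the mean degree is asymptotic to $2m$, and $r=\lfloor m\rfloor+1$. Limits of random quantities, including $o(\cdot)$ terms, are in probability as $n\to\infty$. "With high probability" is abbreviated whp. The *free system* has the same initial state but ignores the blocking factors. Its occupation numbers are $N_i^0$, with means $\mu_i$.

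### 4.1 Cooling Process

Cooling starts from the Erdős-Rényi graph $G(n,p)$ with $p=2m/(n-1)$. It ends in the *ground state*, in which the bundles are filled from the bottom.

Let $Z^\nu_t+1$ be the bundle of free particle $\nu$. Each $Z^\nu$ is a harmonic descent chain. Since levels are initially occupied independently, the number of free trajectories with any given property is a sum of independent Bernoulli variables.

Let $Z_t$ refer to a particle started at a uniformly chosen level. Then

$$
\mathbb P(Z_0=h)=\frac{2(n-1-h)}{n(n-1)}.
$$

This is the law of $\mathrm{Bin}(n-2,B)$, where $B$ has density $2(1-x)$ on $(0,1)$. By Lemma 1, $Z_t\sim\mathrm{Bin}(n-2,V_t)$ with $V_t=Be^{-S_t}$. If $\rho_t$ denotes the density of $V_t$, then

$$
\mu_i=mn\,\mathbb P(Z_t=i-1)=\frac{mn}{n-1}\,\mathbb E\rho_t(\xi_i),\qquad \xi_i\sim\mathrm{Beta}(i,n-i). \tag{5}
$$

The density of $B$ is nonincreasing, hence so is $\rho_t$. Since $\xi_i$ increases stochastically with $i$, the sequence $\mu_i$ is nonincreasing.

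Let $q(t)$ be the largest $q$ such that bundles $1,\dots,q$ are full. A particle $\nu$ in bundle $i$ has *height* $h^\nu_t=(i-q(t)-1)_+$.

**Lemma 3.** *The cooling process can be coupled with the free system so that whp, simultaneously for all $t\ge0$:*

1. *$q(t)<r$, and no bundle $i$ with $q(t)<i<n$ is full;*
2. *$Z^\nu_t-q(t)\le h^\nu_t\le Z_t^\nu$ for every $\nu$;*
3. *$\max_{i>q(t)+1}N_i(t)=o(n)$, uniformly in $t$.*

*Moreover, at any given time $t=t(n)$, whp $0\le k_i-N_i\le\ln^2n$ for all $i$.*

*Proof.* Consider an auxiliary dynamics in which only bundles $1,\dots,q(t)$ block jumps. It agrees with (4) until a bundle above $q(t)+1$ reaches its capacity.

Give each particle the tokens of Lemma 1, all initially active. Whenever $q$ increases by one, deactivate one living active token of every particle that has one. By lack of memory, the numbers of living active tokens evolve as the heights in the auxiliary dynamics. Counting all living tokens gives $Z^\nu$. This proves (2) for the auxiliary dynamics. Also $q(t)<r$ whp, because $M/n\to m<r$.

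We next show that

$$
D_n:=\sup_{t\ge0}\max_{h\ge1}\#\{\nu:Z^\nu_t=h\}=o(n). \tag{6}
$$

By monotonicity in (5), for $h\ge1$ and any $R>1$,

$$
\mathbb P(Z_t=h)\le\mathbb P(Z_t=1)\le C/R+\mathbb P(1/R\le nV_t\le R).
$$

For $t\le t_*$, the last term is at most $\mathbb P(V_{t_*}\le R/n)\to0$. For $t>t_*$, it is uniformly small when $t_*$ is large, by the central limit theorem for $S_t$. Hence $\sup_{t}\max_{h\ge1}\mathbb P(Z_t=h)\to0$.

At time $3\ln n$, whp every $Z^\nu$ is zero, since $\mathbb E\sum_\nu Z^\nu_t\le mn^2e^{-t}$. Divide $[0,3\ln n]$ into intervals of length $(\ln n)^{-2}$. Jump rates are at most $H_n$, so the expected number of particles visiting a given $h\ge1$ during one interval is $o(n)$. By Chernoff's bound, this number exceeds $\varepsilon n$ with probability at most $e^{-\varepsilon n}$ for large $n$. A union bound proves (6).

By (2), each bundle above $q+1$ holds at most $(r+1)D_n$ particles. This proves (3). It also shows that none of these bundles with capacity at least $\varepsilon_0n$ ever fills, for any fixed $\varepsilon_0>0$.

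Now take a bundle of capacity $y<\varepsilon_0n$. Particles only move down, so it can fill only if the bundles of capacities $1,\dots,y$ initially hold at least $y$ particles. This has probability at most $(2emy/(n-1))^y$. For small $\varepsilon_0$, the sum over $y<\varepsilon_0n$ tends to zero. So whp the auxiliary and true dynamics agree forever, and (1) holds.

Finally, by (U), $k_i-N_i$ is conditionally a sum of independent Bernoulli variables. Its conditional mean is at most $\Lambda(t)=\sum_{j<n}N_j/g_j$. Cooling can only decrease $\Lambda$, and $\mathbb E\Lambda(0)=2m$. Thus $\Lambda\le\ln n$ whp, and Chernoff's bound gives the last claim. ∎

In particular, the true and free occupation numbers are whp identical until bundle 1 fills.

### 4.2 Heating Process

Heating starts from a ground state satisfying (U), with $M/n\to m$. Here it is convenient to label a bundle by its capacity $y=n-i$, and to write $\theta_y=N_{n-y}/y$ for its filling fraction.

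A particle at $y$ proposes each $y'\in\{1,\dots,y-1\}$ at rate $1/(y-y')$. The proposal is rejected with probability $\theta_{y'}$. All particles start at $Y_0\ge n-r$. For a free particle, Lemma 1 gives $Y_t-1\sim\mathrm{Bin}(Y_0-1,e^{-S_t})$.

**Lemma 4.** *For fixed $t$, the heating process can be coupled with the free system so that $\sum_i|N_i(t)-N_i^0(t)|=o(n)$.*

*Proof.* Let each particle follow its free copy until its first rejection. Fix $\varepsilon>0$ and note that $\sum_{y\ge\varepsilon n}\theta_y\le R:=M/(\varepsilon n)=O(1)$. At time $s$, the total rate of first rejections with target at least $\varepsilon n$ is at most

$$
\sum_{y\ge\varepsilon n}\theta_y\sum_{d\ge1}\frac{N^0_{n-y-d}(s)}{d}
\le R\min\Big\{M,\ H_D\max_iN_i^0(s)+\frac MD\Big\},
$$

for any integer $D\ge1$. For $s>0$, the law of $e^{-S_s}$ has no atoms, so Hoeffding's inequality gives $\max_iN_i^0(s)=o(n)$. Let $n\to\infty$ and then $D\to\infty$. By dominated convergence in $s$, the expected number of these rejections is $o(n)$.

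If the first rejection has target below $\varepsilon n$, the free copy is below $\varepsilon n$ at time $t$. The expected fraction of such copies tends to $\mathbb P(e^{-S_t}<\varepsilon)$, which vanishes as $\varepsilon\to0$. ∎

## 5. Results

### 5.1 Degree Distributions

Let $\rho_t$ be the density of $Be^{-S_t}$ for cooling, and of $1-e^{-S_t}$ for heating. Both are explicit through (2). Define

$$
W_t(x)=m\Big[\rho_t(x)+\int_0^x\frac{\rho_t(v)}{1-v}\,dv\Big].
$$

**Theorem 1.** *Fix $t>0$. In both processes, the fraction of nodes of degree $k$ converges to*

$$
P_t(k)=\int_0^1e^{-W_t(x)}\frac{W_t(x)^k}{k!}\,dx. \tag{7}
$$

*(a) For cooling with any $t>0$, and for heating with $t\ge1$,*

$$
\ln\sum_{l\ge k}P_t(l)\sim-\frac{(\ln k)^2}{4t}\qquad(k\to\infty).
$$

*(b) For heating with $0<t<1$,*

$$
P_t(k)\sim\alpha c^\alpha k^{-1-\alpha},\qquad \alpha=\frac1{1-t},\qquad c=\frac{me^{-\gamma_Et}}{\Gamma(t)}.
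$$

*Proof.* We first derive (7), which has the mixed Poisson form familiar from hidden-variable networks [20].

The step function $x\mapsto\mu_{\lceil nx\rceil}$ converges to $m\rho_t$ in $L^1(0,1)$. Indeed, the beta averaging in (5) is an $L^1$ contraction, and it converges uniformly on continuous functions on $[0,1]$. The same applies to heating, where $Y_0=n-O(1)$.

Build a multigraph by placing each free particle on an independent uniform level of its bundle. Node $i$ has expected degree $\mu_i+\sum_{j<i}\mu_j/(n-j)$. As a function of $i/n$, this converges in measure to $W_t$.

For $i/n$ bounded away from $1$, the degree is a sum of independent Bernoulli variables with uniformly vanishing parameters. Poisson approximation shows that the expected fraction of nodes of degree $k$ tends to (7). Resampling one link changes the number of such nodes by at most four. The Efron-Stein inequality therefore bounds its variance by $O(n)$. (For cooling, each initial level contributes with probability $O(p)$.) So (7) holds for the multigraph.

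For the true graph, we have $\sum_i|N_i-N_i^0|=o(n)$. For heating this is Lemma 4. For cooling it follows from Lemma 3, because $N_1^0(t)=o(n)$.

In each bundle, draw an infinite sequence of independent uniform levels. Use the first $N_i^0$ draws for the multigraph. Use the first $N_i$ distinct values for the true graph, which is legitimate by (U). The expected number of repeated draws in the multigraph is at most $\sum_i\min(\mu_i,\mu_i^2/g_i)$. This is $o(n)$ by the $L^1$ convergence. The two graphs thus differ in $o(n)$ links, proving (7).

For the tails, put $x=e^{-u}$ for cooling and $x=1-e^{-u}$ for heating. A uniform $x$ corresponds to $u\sim\mathrm{Exp}(1)$. For cooling,

$$
\rho_t(e^{-u})=2\int_0^u(1-e^{v-u})F_t(v)\,dv,
$$

and the integral term in $W_t/m$ is at most $\mathbb E(1-B)^{-1}=2$. For heating,

$$
W_t=m\Big[F_t(u)+\int_0^uF_t(v)\,dv\Big].
$$

In both cases Lemma 2 gives $\ln W_t\sim2\sqrt{tu}$ as $u\to\infty$.

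In case (a), $W_t$ is bounded on bounded ranges of $u$. Hence $\ln\mathbb P(W_t\ge k)\sim-(\ln k)^2/(4t)$. The tail of (7) lies between $(1-o(1))\mathbb P(W_t\ge2k)$ and $\mathbb P(W_t\ge k/2)+e^{-c'k}$ for some $c'>0$. This proves (a).

In case (b), the same estimate shows that values of $u$ bounded away from $0$ contribute less than any power of $k$. As $u\to0$, Lemma 2 gives $W_t=\lambda+O(u^t)$, where $\lambda=cu^{t-1}$. Up to an exponentially small error, only $\lambda\in[k/2,2k]$ contributes. In that range, the Poisson weights with means $W_t$ and $\lambda$ have ratio tending uniformly to one. Substituting $u=(c/\lambda)^\alpha$ gives

$$
P_t(k)\sim\alpha c^\alpha\int_0^\infty\frac{e^{-\lambda}\lambda^{k-\alpha-1}}{k!}\,d\lambda
=\alpha c^\alpha\frac{\Gamma(k-\alpha)}{k!}\sim\alpha c^\alpha k^{-1-\alpha}.\qquad ∎
$$

Deeper cooling produces degrees that are powers of $n$, but still no power law. For fixed $\tau$, define

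$$
A(u)=\min_{\beta>0}\,[\beta u-\tau H_{\beta-1}],\qquad u>0.
$$

The minimiser solves $\tau\psi'(\beta)=u$, and $A'(u)=\beta$. Thus $A$ is strictly increasing and strictly concave, with $A(0+)=-\infty$. Let $U$ be its inverse. Legendre transforms of this type also describe fragment sizes in homogeneous fragmentations [21].

**Theorem 2.** *Cool to $T=T_0n^{-\tau}$, with $0<\tau<\tau_c$. Then $0<A(1)<1$ and the largest degree is $n^{A(1)+o(1)}$. For $0<a<A(1)$, the fraction of nodes of degree at least $n^a$ is $n^{-U(a)+o(1)}$. The function $U$ is strictly convex.*

*Proof.* At $u=1$ the minimiser satisfies $\beta<1$, because $\tau\psi'(1)=\tau/\tau_c<1$. Then $H_{\beta-1}<0$, so $A(1)>0$. Comparison with $\beta=1$ gives $A(1)<1$. We claim that

$$
\mu_i=n^{A(u)+o(1)}\quad\text{if } i=n^{1-u+o(1)},\quad 0<u\le1. \tag{8}
$$

Since $\rho_t$ is nonincreasing, (1) gives

$$
\rho_t(x)\le\beta x^{-\beta}\,\mathbb EV_t^{\beta-1}\le C_\beta x^{-\beta}n^{-\tau H_{\beta-1}}.
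$$

Also $\mathbb E\xi_i^{-\beta}\le C_\beta(n/i)^\beta$ for $i>\beta$. The minimising $\beta$ satisfies this restriction for large $n$: either $u<1$ and $i\to\infty$, or $u=1$ and $\beta<1$. Equation (5) gives the upper bound in (8).

For the lower bound, Markov's inequality gives $\mathbb P(\xi_i\le2i/n)\ge1/2$. With $x=2i/n$, it follows that

$$
\mu_i\ge\frac m2\rho_t(x)\ge\frac{m}{2xn^\varepsilon}\,\mathbb P(x\le V_t\le xn^\varepsilon).
$$

By Cramér's theorem, $S_t/\ln n$ obeys a large deviation principle with speed $\ln n$ and rate

$$
J(u)=\sup_{s>-1}(\tau H_s-su)=u-A(u).
$$

Restricting to $B\ge1/2$ shows that the last probability is at least $n^{-J(u-\varepsilon/2)-o(1)}$. Letting $\varepsilon\to0$ proves (8).

In particular $\mu_1=o(n)$, so whp bundle 1 has not filled and $N_i=N_i^0$ for all $i$. By Chernoff's bound and Lemma 3, whp

$$
\mu_i/2-2\ln^2n\le k_i\le2\mu_i+2\ln^2n\quad\text{for all } i.
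$$

The theorem follows from (8) and the monotonicity of $\mu_i$. ∎

### 5.2 Condensation under Cooling

Let $\Phi$ be the standard normal distribution function, and recall (3).

**Theorem 3.**

*(a) Let $t=\tau_c\ln n+z\sigma\sqrt{\ln n}$, with $z$ fixed. For every fixed $j$,*

$$
\frac{k_j}{n}\to\min\{1,\,(m\Phi(z)-j+1)_+\},
$$

*and $\max_{j>r}k_j=o(n)$. If $m\Phi(z)<1$, whp no jump has yet been blocked. If $m\Phi(z)>1$, whp bundle 1 is full.*

*(b) The time $t_f$ at which the ground state is reached satisfies*

$$
\mathbb P(t_f\le2\ln n+x)\to\exp\!\Big(-\frac m3e^{-x}\Big).
$$

*Equivalently, the freezing temperature $T_f$ is such that $n^2T_f/T_0$ is asymptotically exponential with mean $3/m$.*

*Proof.* (a) By the central limit theorem for $S_t$,

$$
\mathbb P(Z_t=0)=\mathbb E(1-Be^{-S_t})^{n-2}\to\Phi(z).
$$

Hence $(m\Phi(z)+o(1))n$ free particles have $Z^\nu_t=0$. By Lemma 3(2) and (6), the number of true particles of height zero is the same up to $o(n)$. These particles fill bundles $1,\dots,q(t)$, and the remainder lie in bundle $q(t)+1$. Every higher bundle holds $o(n)$ particles, and $k_j=N_j+O(\ln^2n)$. Together with Lemma 3(1), this gives all the assertions.

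(b) We work with the auxiliary dynamics of Lemma 3. Put $t_1=\frac32\ln n$. By (1), $\mathbb EZ_{t_1}\sim n^{-1/2}/3$. For $0<s<1$,

$$
\mathbb P(Z_{t_1}\ge1)\le\mathbb E(nV_{t_1})^s\le n^{s-\frac32H_s}.
$$

At $s=1$ the exponent equals $-1/2$, and its derivative is $1-\frac32(\zeta(2)-1)>0$. Taking $s$ slightly below one gives

$$
\mathbb P(Z_{t_1}\ge1)=o(n^{-1/2}). \tag{9}
$$

So only $o(\sqrt n)$ particles have positive height at time $t_1$.

Let $q_*$ be the number of full bundles in the ground state. If $q(t_1)<q_*$, at least $M-(g_1+\dots+g_{q_*})$ particles have positive height. But $M$ is asymptotically normal with variance $mn$. It lies within $\varepsilon\sqrt n$ of one of the sums $g_1+\dots+g_j$, $j\le r$, with probability $O(\varepsilon)+o(1)$. Therefore $q(t_1)=q_*$ whp, even when $m$ is an integer.

On this event the heights evolve independently after $t_1$. Put $\Delta=\frac12\ln n+x$, and let $\pi(h)=1-\mathbb E(1-e^{-S_\Delta})^h$ be the probability that a chain started at $h$ is still positive after time $\Delta$. Then

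$$
\mathbb P(t_f\le2\ln n+x)=\mathbb E\prod_\nu\big(1-\pi(h^\nu_{t_1})\big)+o(1).
$$

The function $\pi$ is increasing. By Lemma 3(2), we bound the product by replacing $h^\nu_{t_1}$ with $Z^\nu_{t_1}$ or with $(Z^\nu_{t_1}-r)_+$. Both resulting expectations factor over the initial levels, with factors in $[1-p,1]$. It therefore suffices to prove that

$$
mn\,\mathbb E\pi(Z_{t_1})\quad\text{and}\quad mn\,\mathbb E\pi((Z_{t_1}-r)_+)\quad\text{both tend to }\frac m3e^{-x}. \tag{10}
$$

The inequalities $hv-(hv)^{3/2}\le1-(1-v)^h\le hv$ and (1) give

$$
he^{-\Delta}-h^{3/2}e^{-\Delta H_{3/2}}\le\pi(h)\le he^{-\Delta}.
$$

The linear term yields the limit in (10). This holds in both cases, because $\mathbb E(Z_{t_1}-r)_+\sim\mathbb EZ_{t_1}$ by (9).

A binomial variable with mean $\lambda$ has $3/2$-moment at most $\lambda+\lambda^{3/2}$, by Cauchy-Schwarz. The other term therefore contributes

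$$
O\big(n^{(1-H_{3/2})/2}+n^{5/2-2H_{3/2}}\big).
$$

This tends to zero, since $H_{3/2}=\frac83-2\ln2>\frac54$. ∎

### 5.3 Condensation under Heating

**Theorem 4.** *Heat to $t=\frac{\tau_c}{2}\ln n+z\sigma\sqrt{\frac12\ln n}$, with $z$ fixed. For $b>0$, let $E_t(b)$ be the number of links among the $\lfloor b\sqrt n\rfloor$ nodes of highest energy. Then*

$$
\frac{E_t(b)}{n}\to\min\Big\{\frac{b^2}{2},\ m\Phi(z)\Big\}.
$$

*Thus the $\kappa=\sqrt{2mn\Phi(z)}$ nodes of highest energy span an asymptotically complete graph, which carries a fraction $\Phi(z)$ of all links.*

*Proof.* Filling fractions lie in $[0,1]$, so $\sum_yy\theta_y\ge\frac12(\sum_y\theta_y)^2$. Consequently, if the bundles $y\le L$ hold $M_L$ particles, then

$$
\sum_{y\le L}\theta_y\le\sqrt{2M_L}. \tag{11}
$$

Put $K=\sqrt{2M}$ and $L=K\ln^2n$. We first count the particles that have reached $y\le L$, and then show that they pack tightly.

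*Arrival.* For $d=1,2,3$, let $G_d(v)=|\ln v|^d/(1-v)$. This function is decreasing on $(0,1)$, with integral $d!\,\zeta(d+1)$. For a particle at $y>L$, the jumps of $-\ln Y$ have $d$th moment rate

$$
\frac1y\sum_{j<y}(1-\theta_j)G_d(j/y)=d!\,\zeta(d+1)+O(1/\ln n). \tag{12}
$$

Indeed, the Riemann sum error is at most $\int_0^{1/y}G_d$. By (11) and monotonicity, the terms containing $\theta_j$ total at most $\int_0^{K/y}G_d=O(\sqrt{K/y})$. The estimate is uniform over all configurations of the other particles.

Define $R^\nu_s=\ln(Y^\nu_0/Y^\nu_s)$ up to and including the jump into $[1,L]$. Afterwards, continue $R^\nu$ with an independent copy of $S$. By (12), for $t$ of order $\ln n$:

- the compensator of $R^\nu_t$ is $\zeta(2)t+O(1)$;
- the associated martingale has predictable variance $(2\zeta(3)+o(1))t$;
- its third jump moments total $O(t)$, which implies Lindeberg's condition after division by $\sqrt t$.

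Distinct particles never jump together, so their martingales are orthogonal. The martingale central limit theorem [22, Ch. VIII] now applies. For any two particles, the variables $(R^\nu_t-\zeta(2)t)/\sqrt{2\zeta(3)t}$ converge jointly to independent standard normals, uniformly over the pair.

We have $Y^\nu_t\le L$ exactly when $R^\nu_t\ge\ln(Y_0^\nu/L)=\frac12\ln n+O(\ln\ln n)$. The first two moments of $M_L(t)$ therefore give

$$
M_L(t)=\kappa^2/2+o(n). \tag{13}
$$

The same holds at time $t-\Delta$, where $\Delta=(\ln n)^{1/4}$.

*Packing.* Fix $\varepsilon\in(0,1)$. Let $\vartheta$ be the first time that $M_L>(1+\varepsilon)^2\kappa^2/2$. Since $M_L$ is nondecreasing, (13) gives $\vartheta>t$ whp. Before $\vartheta$, (11) gives $\sum_{y\le L}\theta_y\le(1+\varepsilon)\kappa$.

Set $y_*=(1+2\varepsilon)\kappa$. Before $\vartheta$, for a particle at $y\in(y_*,L]$, the drift of $(Y-y_*)_+$ is

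$$
-\sum_{j<y}(1-\theta_j)\min\Big\{1,\frac{y-y_*}{y-j}\Big\}
\le-\frac{y-y_*}{y}\big(y-1-(1+\varepsilon)\kappa\big)
\le-\frac\varepsilon4(y-y_*)
$$

for large $n$. Any particle that is in $[1,L]$ at time $t-\Delta$ thus satisfies, conditionally on the state at that time,

$$
\mathbb E\big[(Y_t-y_*)_+;\ \vartheta>t\big]\le Le^{-\varepsilon\Delta/4}=o(\sqrt n).
$$

By Markov's inequality, all but $o(n)$ of these particles lie in $y\le(1+3\varepsilon)\kappa$ at time $t$.

Since $\varepsilon$ is arbitrary, $\kappa^2/2+o(n)$ particles occupy the bundles $y\le(1+o(1))\kappa$. These bundles have total capacity $\kappa^2/2+o(n)$, so only $o(n)$ of their levels are vacant. By (13), the remaining bundles up to $L$ hold $o(n)$ particles. Finally, $E_t(b)$ counts the particles with $y<\lfloor b\sqrt n\rfloor$, and the theorem follows. ∎

### 5.4 Discussion

The results give the following phase diagram.

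| Process | $T/T_0$ | Structure |
|---|---|---|
| Cooling | fixed, below $1$ | log-normal tail |
| Cooling | $n^{-\tau}$, $0<\tau<6/\pi^2$ | multifractal degrees |
| Cooling | $n^{-6/\pi^2+o(1)}$ | winners emerge one at a time |
| Cooling | order $n^{-2}$ | freezing into the WTA ground state |
| Heating | fixed, in $(1,e)$ | scale-free, $\gamma=1+1/(1-\ln(T/T_0))$ |
| Heating | fixed, at least $e$ | log-normal tail |
| Heating | $n^{3/\pi^2+o(1)}$ | a clique emerges |

Theorem 3 makes the quantum-classical transition precise. For $m>1$, the occupation numbers are whp exactly those of a classical gas until $z=\Phi^{-1}(1/m)$, when the first winner saturates. The $j$th winner saturates at $z=\Phi^{-1}(j/m)$, for each $j<m$. Without exclusion, all particles would collect in bundle 1.

In Theorem 2, the local exponent at degree $n^a$ is $1+U'(a)=1+1/\beta$, and it increases strictly with $a$. It equals $2$ at the scale that carries most links. As $a\to0$, it tends to the value fixed by $\beta\psi'(\beta)=H_{\beta-1}$, which is about $1.4$ for every $\tau$. A power-law fit should therefore depend on the fitting range. This may explain the drifting fitted exponents in [7], which fall from $2.1$ to $1.38$ and then rise. We offer this only as an interpretation.

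The cycle is irreversible in a strong sense. The law (7) is never Poisson during heating. Moreover, heating stops only when the bundles are filled from the top. Its final state is a clique of about $\sqrt{2M}$ nodes, at most one further node attached to it, and isolated nodes. Condensation under heating also takes asymptotically half as long as under cooling, because a particle has to reach a region of $\sqrt n$ bundles rather than a bounded number.

Our theorems concern the rates (4) as $n\to\infty$. The simulations of [7] used $n\le10^4$ and steps of 10%, and we do not claim quantitative agreement with their figures.

## 6. Conclusions

We have replaced the numerical picture of fermionic networks by limit theorems with explicit constants. Cooling leads through log-normal and multifractal regimes to a sharp WTA transition. Heating produces a scale-free phase in which every exponent $\gamma>2$ occurs, and it ends in a clique. The freezing time under heating, the dense regime, and dynamics with time-dependent fitness remain open.
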